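\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ins}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title{Independent transversals in graphs without large induced stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph of maximum degree $\Delta$ with no induced $K_{1,k}$, where $k\ge3$. We show that $G$ has an independent transversal with respect to every vertex partition into classes of size at least $2(1-\frac1k)(\Delta+1)$. This is best possible when $k$ divides $\Delta+1$, and within $2$ of best possible otherwise. It determines the correct coefficient of $\Delta$ in a problem of Aharoni, Alon and Berger, whose conjectured answer was disproved by Haxell and Wdowinski. The same quantity is a sharp upper bound for the Laplacian eigenvalues of $G$. We also give a version for partial transversals in a prescribed number of classes, and determine the graphs that attain it.
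\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a graph whose vertices are partitioned into classes $V_1,\dots,V_r$; edges inside a class are allowed. A \emph{$p$-IT} is an independent set of $p$ vertices from $p$ different classes, and an \emph{independent transversal} (IT) is an $r$-IT.

Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES} asked how large the classes must be, in terms of the maximum degree $\Delta$, to force an IT. Haxell \cite{H01} proved that size $2\Delta$ is enough, and Szab\'o and Tardos \cite{ST} proved that $2\Delta-1$ is not. Haxell and Szab\'o \cite{HS} completed the solution for each fixed $r$ by introducing \emph{induced matching configurations} (IMCs). Haxell, Mittal and Zhao \cite{HMZ} extended IMCs from trees to forests and obtained sharp results for $(r-d)$-ITs.

The extremal graphs in these results are built from complete bipartite graphs. Indeed, Aharoni, Holzman, Howard and Spr\"ussel \cite{AHHS} showed that a graph with classes of size $2\Delta-1$ and no IT must contain $K_{\Delta,\Delta}$. One therefore expects smaller classes to suffice when $G$ is \emph{$K_{1,k}$-free}, that is, has no induced $K_{1,k}$. This covers claw-free graphs and line graphs of uniform hypergraphs; see \cite{ABJ} for a recent discussion.

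Let $t_k(\Delta)$ be the least $n$ such that every $K_{1,k}$-free graph of maximum degree at most $\Delta$ with classes of size at least $n$ has an IT. Extending work of Engstr\"om \cite{Eng} on the case $k=3$, Aharoni, Alon and Berger \cite{AAB} proved that
\begin{equation}\label{old}
t_k(\Delta)\le\Big(2-\frac1{k-1}\Big)\Delta+O(1).
\end{equation}
They conjectured that the coefficient of $\Delta$ can be lowered to $1$. Haxell and Wdowinski \cite{HW} disproved their conjecture. As far as we know, the correct coefficient has not been determined for any $k\ge3$, and \eqref{old} is the best upper bound. We show that it is $2-2/k$.

Throughout the paper $k\ge3$ and $\Delta\ge1$ are integers, and
\[
c=2\Big(1-\frac1k\Big)(\Delta+1).
\]
For $0\le d<r$, let $n_k(r,d+1,\Delta)$ be the largest $n$ for which some $K_{1,k}$-free graph of maximum degree at most $\Delta$, with $r$ classes of size at least $n$, has no $(r-d)$-IT.

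\begin{theorem}\label{main}
Let $0\le d<r$, and let $G$ be a $K_{1,k}$-free graph of maximum degree at most $\Delta$ with classes $V_1,\dots,V_r$. If
\[
|V_i|>c\Big(1-\frac{d+1}r\Big)\quad\text{for all } i,
\]
then $G$ has an $(r-d)$-IT.
\end{theorem}

When $k=\Delta+1$, every graph of maximum degree $\Delta$ is $K_{1,k}$-free and $c=2\Delta$. So Theorem~\ref{main} contains Haxell's theorem. Combined with the constructions of Section~\ref{sec:cons}, it gives the following values.

\begin{corollary}\label{threshold}
We have $2\lfloor c/2\rfloor\le t_k(\Delta)\le\lceil c\rceil$. In particular,
\[
t_k(\Delta)=2\Big(1-\frac1k\Big)(\Delta+1)\qquad\text{whenever $k$ divides $\Delta+1$.}
\]
\end{corollary}

\begin{corollary}\label{even}
If $k$ divides $\Delta+1$ and $q=r/(d+1)$ is an even integer, then $n_k(r,d+1,\Delta)=\lfloor c(1-1/q)\rfloor$.
\end{corollary}

For claw-free graphs the threshold is thus $4\Delta/3+O(1)$, while \eqref{old} gives $3\Delta/2+O(1)$.

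Let $\lambda(G)$ be the largest eigenvalue of the Laplacian of $G$. It was shown in \cite{AAB} that $K_{1,k}$-free graphs satisfy $\lambda(G)\le(2-\frac1{2k-2}+o(1))\Delta$. The main step towards Theorem~\ref{main} is the sharp form of this inequality.

\begin{theorem}\label{eigen}
Every $K_{1,k}$-free graph $G$ of maximum degree at most $\Delta$ satisfies $\lambda(G)\le c$. The bound is attained whenever $k$ divides $\Delta+1$.
\end{theorem}

We also find the graphs that meet the bound of Theorem~\ref{main}. A \emph{$k$-join} consists of two disjoint sets, its \emph{sides}, with all edges between them. Each side induces a disjoint union of $k-1$ cliques, possibly empty, whose sizes differ by at most one. Let $J_k(a)$ be the $k$-join whose sides both have size $a$.

\begin{theorem}\label{extremal}
Let $0\le d\le r-2$, and let $G$ be a $K_{1,k}$-free graph of maximum degree at most $\Delta$ with $r$ classes of size at least $c(1-\frac{d+1}r)$. Suppose that $G$ has no $(r-d)$-IT. Then $k$ divides $\Delta+1$, the graph $G$ is a disjoint union of $r-d-1$ copies of $J_k(c/2)$, and $r/(d+1)$ is an even integer.
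\end{theorem}

Line graphs give a statement about rainbow matchings.

\begin{corollary}\label{rainbow}
Let $h\ge2$. Consider an edge-coloured $h$-uniform multihypergraph in which each edge meets at most $D\ge2$ edges, itself included. If every colour appears on at least $2hD/(h+1)$ edges, then some matching contains an edge of every colour. This is best possible when $h+1$ divides $D$.
\end{corollary}

Our argument has parallels with the method of \cite{HS,HMZ}. There an obstruction to a transversal is shown to contain a dominating induced matching whose vertices can be replaced by other private neighbours. The replacements force each matching edge to lie in a large complete bipartite graph. In a $K_{1,k}$-free graph, a complete bipartite subgraph with nonempty sides has at most $c$ vertices, and this explains our constant. However, those arguments need classes of size close to $2\Delta$.

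We use a homological object that can be viewed as a weighted version of an IMC, in which all replacements are averaged. The two general facts we need about it are known in other language. Its existence is the topological Hall theorem of Aharoni and Haxell \cite{AH} and Meshulam \cite{Mes}. Its domination property is a vertex-by-vertex form of the argument of Garland \cite{Gar} as used by Aharoni, Berger and Meshulam \cite{ABM}. We include short proofs of both. The new ingredient is Lemma~\ref{sides}, which bounds the weighted counterpart of a complete bipartite subgraph. Ordinary IMCs are then used in the proof of Theorem~\ref{extremal}.

\subsection{Notation}
We write $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. A set $I$ \emph{dominates} a vertex $z$ if $z$ has a neighbour in $I$. For $S\subseteq[r]=\{1,\dots,r\}$, let $G_S=G[\bigcup_{i\in S}V_i]$. For a real function $f$ on $V(G)$ and $U\subseteq V(G)$, put
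\[
f(U)=\sum_{v\in U}f(v),\qquad \|f\|^2=\sum_v f(v)^2,\qquad \mathcal E(f)=\sum_{uv\in E(G)}(f(u)-f(v))^2 .
\]
Thus $\lambda(G)$ is the maximum of $\mathcal E(f)/\|f\|^2$ over $f\ne0$.

\subsection{Organization}
Section~\ref{sec:cons} contains the constructions and deduces the three corollaries from Theorem~\ref{main}. Section~\ref{sec:IMC} develops weighted IMCs and proves Theorems~\ref{main} and~\ref{eigen}. Theorem~\ref{extremal} is proved in Section~\ref{sec:ext}, and Section~\ref{sec:rem} lists the cases that remain open.

\section{Constructions and proofs of corollaries}\label{sec:cons}

We add edges to the construction of Szab\'o and Tardos \cite{ST} so as to destroy its induced stars. We claim no novelty for this step; compare the counterexamples in \cite{HW}.

A $k$-join has independence number at most $k-1$, so a disjoint union of $k$-joins is $K_{1,k}$-free. If $a=\lfloor c/2\rfloor$, then every closed neighbourhood in $J_k(a)$ has size at most
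\[
a+\Big\lceil\frac a{k-1}\Big\rceil=\Big\lceil\frac{ka}{k-1}\Big\rceil\le\Delta+1 .
\]
Hence $J_k(\lfloor c/2\rfloor)$ has maximum degree at most $\Delta$.

\begin{proposition}\label{force}
Let $a,b,h,n$ be positive integers such that
\[
a\le n\le a+\min\{a,b\}\qquad\text{and}\qquad hn\le 2a(h-1)+b .
\]
Let $F$ be the disjoint union of $h-1$ copies of $J_k(a)$ and any graph on a set $B$ of $b$ vertices. Then $V(F)$ has a partition into $h$ classes of size at least $n$ for which every IT meets $B$.
\end{proposition}

\begin{proof}
Let $A_i,B_i$ be the sides of the $i$th copy, and put $B_h=B$. For $i<h$, let $V_i$ consist of $A_i$ and $n-a$ vertices of $B_{i+1}$. Let $V_h$ consist of the remaining vertices. Then $V_h\subseteq B_1\cup\dots\cup B_h$ and $|V_h|=2a(h-1)+b-(h-1)n\ge n$.

An IT that avoids $B_{i+1}$ must meet $A_i$, and so it avoids $B_i$. An IT that avoids $B$ would therefore avoid every $B_i$, and would miss $V_h$.
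\end{proof}

\begin{proposition}\label{lower}
If $q=r/(d+1)$ is an even integer and $a=\lfloor c/2\rfloor$, then $n_k(r,d+1,\Delta)\ge\lfloor 2a(1-1/q)\rfloor$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{force} with $b=a$, $h=q/2$ and $n=\lfloor2a(1-1/q)\rfloor$. Take two copies of the resulting graph, and let their two sets $B$ be the sides of one further copy of $J_k(a)$. This graph has $q$ classes. It has no IT, since an IT would meet both of these sides. In the disjoint union of $d+1$ such graphs, every independent set misses at least $d+1$ classes.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{threshold} and~\ref{even}]
The upper bounds follow from Theorem~\ref{main}. Let $a=\lfloor c/2\rfloor$. Proposition~\ref{lower} with $d=0$ and $r=2a$ gives classes of size at least $2a-1$ with no IT, so $t_k(\Delta)\ge2a$. If $k$ divides $\Delta+1$, then $2a=c$, and the bounds of Proposition~\ref{lower} and Theorem~\ref{main} coincide.
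\end{proof}

\begin{proof}[Proof of Corollary~\ref{rainbow}]
The line graph is $K_{1,h+1}$-free and has maximum degree at most $D-1$, so Theorem~\ref{main} applies with $k=h+1$ and $d=0$. If $D=(h+1)m$, take the rows and columns of an $h\times h$ grid, each with multiplicity $m$. The line graph of this multihypergraph is $J_{h+1}(hm)$. Hence the examples of Proposition~\ref{lower} are line graphs of the required kind.
\end{proof}

\section{Weighted IMCs and proofs of Theorems~\ref{main} and~\ref{eigen}}\label{sec:IMC}

Following \cite{HMZ}, an \emph{IMC} is the vertex set of an induced matching whose edges form a forest when each class is contracted to a point. An IMC that meets every class need not exist, even in a minimal example. Take two disjoint $5$-cycles and let the classes be the five pairs of corresponding vertices. There is no IT, although any four classes have one. Yet every induced matching has at most two edges, and so misses a class.

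Let $H$ be a graph. We work in the real exterior algebra generated by $V(H)$. After fixing an order on $V(H)$, we identify each vertex set with the wedge product of its elements, and we take these products as an orthonormal basis. Let $C_p(H)$ be the span of the independent sets of size $p$; thus $C_0(H)=\mathbb R$. The boundary map $\partial\colon C_p(H)\to C_{p-1}(H)$ is determined by
\begin{equation}\label{leibniz}
\partial 1=0,\qquad \partial(v\wedge\psi)=\psi-v\wedge\partial\psi ,
\end{equation}
and satisfies $\partial^2=0$. As usual, $\psi\in C_p(H)$ is a \emph{cycle} if $\partial\psi=0$, and a \emph{boundary} if $\psi\in\partial C_{p+1}(H)$.

\begin{definition}
A \emph{weighted IMC of size $p$} in $H$ is a cycle in $C_p(H)$ that is not a boundary. It is \emph{balanced} if it has norm $1$ and is orthogonal to every boundary.
\end{definition}

Boundaries are cycles. So from any weighted IMC we obtain a balanced one of the same size, by projecting onto the orthogonal complement of the boundaries and rescaling.

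To explain the name, let $\pi$ be the algebra homomorphism to $\bigwedge\mathbb R^r$ that sends every vertex of $V_i$ to the basis vector $e_i$. It commutes with $\partial$, where $\partial$ is defined on $\bigwedge\mathbb R^r$ by the same rule. An IMC $I$ with edges $v_1w_1,\dots,v_pw_p$ gives the cycle
\[
\psi_I=(v_1-w_1)\wedge\dots\wedge(v_p-w_p),
\]
and $\pi\psi_I\ne0$ because the edges form a forest on the classes. If $G$ has no $(p+1)$-IT, then $\pi$ vanishes on $C_{p+1}(G)$, so $\psi_I$ is a weighted IMC. The basic operation of \cite{HS,HMZ} replaces $w_1$ by another vertex $u$ whose only neighbour in $I$ is $v_1$. This adds the boundary of $u\wedge w_1\wedge(v_2-w_2)\wedge\dots\wedge(v_p-w_p)$ to $\psi_I$. Balancing chooses the element of least norm modulo all such changes.

The next two lemmas play the role of \cite[Theorem 3.6]{HMZ}, with no assumption on the class sizes. The first produces a weighted IMC with the same number of edges as a forest with $d+1$ components.

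\begin{lemma}\label{exists}
If $G$ has $r$ classes and no $(r-d)$-IT, then for some $S\subseteq[r]$ with $|S|\ge d+1$ the graph $G_S$ has a weighted IMC of size $|S|-d-1$.
\end{lemma}

\begin{proof}
First let $d=0$. Suppose that for every nonempty $S$, every cycle in $C_{|S|-1}(G_S)$ is a boundary in $G_S$. Put $\phi_\emptyset=1$. By induction on $|S|$, for $S=\{i_1<\dots<i_t\}$ choose $\phi_S\in C_t(G_S)$ with
\[
\partial\phi_S=\sum_{j=1}^t(-1)^{j-1}\phi_{S\setminus\{i_j\}} .
\]
This is possible because the right side is a cycle: in its boundary, each $\phi_{S\setminus\{i_j,i_l\}}$ occurs twice with opposite signs.

Let $e_S=e_{i_1}\wedge\dots\wedge e_{i_t}$. We claim that $\pi\phi_S=e_S$. Indeed, $\pi\phi_S$ is a multiple of $e_S$, and by induction $\partial\pi\phi_S=\partial e_S\ne0$. In particular $\pi\phi_{[r]}\ne0$. So some independent set occurring in $\phi_{[r]}$ is an IT, a contradiction.

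For general $d$, add $d$ disjoint copies of $K_r$ to $G$, each with one vertex in every class. The new graph has no IT. By the case $d=0$, for some nonempty $S$ the disjoint union of $G_S$ and $d$ nonempty cliques has a weighted IMC of size $|S|-1$. It now suffices to apply the following claim $d$ times.

\emph{If the disjoint union of $H$ and a nonempty clique $K$ has a weighted IMC $\psi$ of size $p$, then $p\ge1$ and $H$ has a weighted IMC of size $p-1$.}

Write $\psi=\alpha+\sum_{x\in K}x\wedge\beta_x$ with $\alpha\in C_p(H)$ and $\beta_x\in C_{p-1}(H)$, where $\beta_x=0$ if $p=0$. By \eqref{leibniz}, each $\beta_x$ is a cycle. If the claim fails, then $\beta_x=\partial\gamma_x$ for some $\gamma_x\in C_p(H)$. Hence
\[
\alpha':=\psi+\partial\Big(\sum_{x\in K}x\wedge\gamma_x\Big)=\alpha+\sum_{x\in K}\gamma_x
\]
is a cycle in $C_p(H)$. For any $x\in K$ we have $\alpha'=\partial(x\wedge\alpha')$. Thus $\psi$ is a boundary, a contradiction.
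\end{proof}

Let $\psi$ be a balanced weighted IMC of size $p\ge1$ in $H$. For every set $\tau$ of $p-1$ vertices define
\[
f_\tau(v)=\langle\psi,v\wedge\tau\rangle\qquad(v\in V(H)).
\]
The positive and negative parts of $f_\tau$ take the place of the two sets of private neighbours of a matching edge. Directly from the definitions,
\begin{equation}\label{basic}
\sum_v f_\tau(v)=\langle\partial\psi,\tau\rangle=0,\qquad
\sum_\tau f_\tau(v)^2=\sum_{\sigma\ni v}\langle\psi,\sigma\rangle^2,\qquad
\sum_\tau\|f_\tau\|^2=p,
\end{equation}
where $\sigma$ ranges over sets of size $p$. The second lemma says that $\psi$ dominates every vertex in a weighted sense.

\begin{lemma}\label{dominates}
Every $z\in V(H)$ satisfies
\[
\sum_\tau\sum_{v\in N(z)}f_\tau(v)\big(f_\tau(v)-f_\tau(z)\big)\ge1 .
\]
Consequently $|V(H)|\le\sum_\tau\mathcal E(f_\tau)$.
\end{lemma}

\begin{proof}
Let $\psi^z$ be the part of $\psi$ supported on the sets that contain no neighbour of $z$. By the second identity in \eqref{basic},
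\begin{equation}\label{union}
\|\psi^z\|^2\ge1-\sum_\tau\sum_{v\in N(z)}f_\tau(v)^2 .
\end{equation}
We have $z\wedge\psi^z\in C_{p+1}(H)$, so $\psi$ is orthogonal to $\partial(z\wedge\psi^z)=\psi^z-z\wedge\partial\psi^z$. Therefore
\[
\|\psi^z\|^2=\langle\psi,z\wedge\partial\psi^z\rangle=\sum_\tau f_\tau(z)\,\langle\partial\psi^z,\tau\rangle .
\]
If $f_\tau(z)\ne0$, then $\tau$ contains no neighbour of $z$. In that case the first identity in \eqref{basic} gives
\[
\langle\partial\psi^z,\tau\rangle=\sum_{v\notin N(z)}f_\tau(v)=-\sum_{v\in N(z)}f_\tau(v).
\]
Hence $\|\psi^z\|^2=-\sum_\tau\sum_{v\in N(z)}f_\tau(v)f_\tau(z)$, and \eqref{union} proves the first assertion. Summing it over $z$ proves the second.
\end{proof}

We now use the absence of induced stars. Suppose that nonempty sets $A$ and $B$ are completely joined in a $K_{1,k}$-free graph. A maximal independent subset of $A$ has at most $k-1$ vertices, so some $v\in A$ has $|N[v]\cap A|\ge|A|/(k-1)$. Thus $|B|+|A|/(k-1)\le\Delta+1$. Adding the symmetric inequality gives $|A|+|B|\le c$.

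The next lemma extends this observation to arbitrary weights and to sides that need not be completely joined. As in the proof of the Motzkin--Straus theorem \cite{MS}, we optimize a quadratic form over a simplex.

Fix a partition $V(H)=A\cup B$ and a function $g\ge0$ on $V(H)$. For $v\in A$ put
\[
\ins(v)=g(N[v]\cap A),\qquad \out(v)=g(N(v)\cap B),
\]
and for $v\in B$ make the same definitions with $A$ and $B$ interchanged.

\begin{lemma}\label{sides}
If $H$ is $K_{1,k}$-free, then
\[
\sum_v g(v)\out(v)\le(k-1)\sum_v g(v)\ins(v).
\]
\end{lemma}

\begin{proof}
Consider $F(g)=\sum_v g(v)\big((k-1)\ins(v)-\out(v)\big)$. This is a quadratic form in $g$, and its partial derivative with respect to $g(v)$ is $2\big((k-1)\ins(v)-\out(v)\big)$.

Suppose that $F$ takes a negative value at some $g\ge0$. Choose $g$ to minimize $F$ subject to $g\ge0$ and $g(V(H))=1$, and let $U$ be its support. The partial derivatives at the vertices of $U$ are all equal, since otherwise moving a little weight between two of them would decrease $F$. Their $g$-weighted average is $2F(g)<0$. Hence
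\begin{equation}\label{kkt}
(k-1)\ins(u)<\out(u)\qquad\text{for every }u\in U.
\end{equation}

Choose $v\in U$ with $\out(v)$ maximum, say $v\in A$. Let $W=N(v)\cap B\cap U$. Then $g(W)=\out(v)>0$, so $W$ is nonempty. Let $\{w_1,\dots,w_j\}$ be a maximal independent subset of $W$. Since $H$ is $K_{1,k}$-free, $1\le j\le k-1$. By maximality, $W\subseteq\bigcup_i(N[w_i]\cap B)$. Using \eqref{kkt} and the choice of $v$, we get
\[
\out(v)=g(W)\le\sum_{i=1}^j\ins(w_i)<\frac1{k-1}\sum_{i=1}^j\out(w_i)\le\out(v),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{energy}
Let $H$ be $K_{1,k}$-free with maximum degree at most $\Delta$. Then every real function $f$ on $V(H)$ satisfies
\[
\mathcal E(f)\le\Big(2-\frac2k\Big)\sum_v(\deg(v)+1)f(v)^2-\Big(1-\frac2k\Big)\mathcal E(|f|)\le c\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Let $A=\{v:f(v)>0\}$, $B=V(H)\setminus A$ and $g=|f|$. Put
\[
X=\sum_vg(v)\ins(v),\qquad Y=\sum_vg(v)\out(v),\qquad Z=\sum_v(\deg(v)+1)f(v)^2 .
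\]
Expanding the squares gives $\mathcal E(f)=Z-X+Y$ and $\mathcal E(g)=Z-X-Y$. Lemma~\ref{sides} says that $Y\le(k-1)X$, which is equivalent to $Y-X\le(1-2/k)(X+Y)$. Therefore
\[
\mathcal E(f)\le Z+\Big(1-\frac2k\Big)\big(Z-\mathcal E(g)\big).
\]
This is the first inequality. The second holds because $Z\le(\Delta+1)\|f\|^2$ and $\mathcal E(g)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eigen}]
The bound is Lemma~\ref{energy}. If $k$ divides $\Delta+1$, let $f$ be $1$ on one side of $J_k(c/2)$ and $-1$ on the other. Then $\mathcal E(f)=c^2=c\|f\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ has no $(r-d)$-IT. By Lemma~\ref{exists}, for some set $S$ of size $t\ge d+1$ the graph $G_S$ has a balanced weighted IMC $\psi$ of size $p=t-d-1$. Note that $G_S$ is $K_{1,k}$-free. If $p\ge1$, then Lemmas~\ref{dominates} and~\ref{energy} and \eqref{basic} give
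\begin{equation}\label{count}
|V(G_S)|\le\sum_\tau\mathcal E(f_\tau)\le c\sum_\tau\|f_\tau\|^2=c(t-d-1).
\end{equation}
If $p=0$, then $G_S$ has no vertices, since $\partial v=1$ for any vertex $v$. So in both cases $|V(G_S)|\le c(t-d-1)$. Some class therefore has size at most
\[
c\Big(1-\frac{d+1}t\Big)\le c\Big(1-\frac{d+1}r\Big),
\]
contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{extremal}}\label{sec:ext}

We first examine equality in Lemma~\ref{energy}. This identifies the components of an extremal graph. We then use ordinary IMCs to show that the edges inside their sides play no part in the obstruction.

\begin{lemma}\label{equality}
Let $H$ be a connected $K_{1,k}$-free graph of maximum degree at most $\Delta$, and suppose that $f\ne0$ satisfies $\mathcal E(f)=c\|f\|^2$. Then $f$ is nowhere zero and $|V(H)|\ge c$. If $|V(H)|=c$, then $k$ divides $\Delta+1$ and $H=J_k(c/2)$.
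\end{lemma}

\begin{proof}
Equality holds throughout Lemma~\ref{energy}. Since $k\ge3$, we get $\mathcal E(|f|)=0$. So $|f|$ is constant, and then $H$ is $\Delta$-regular. Scale $f$ to take the values $\pm1$.

As $f$ maximizes $\mathcal E(f)/\|f\|^2$, it is an eigenvector of the Laplacian with eigenvalue $c$. This means that every vertex has exactly $c/2$ neighbours of the opposite sign. Hence each sign occurs at least $c/2$ times, and $|V(H)|\ge c$.

Suppose that $|V(H)|=c$. Then the two sign classes have size $c/2$ and are completely joined. Let $m=\Delta+1-c/2=(\Delta+1)/k$, which is therefore an integer. Each sign class induces a graph on $(k-1)m$ vertices in which all closed neighbourhoods have size $m$ and all independent sets have size at most $k-1$. The closed neighbourhoods of the vertices of a maximal independent set cover this graph, so they are pairwise disjoint. Any two nonadjacent vertices lie in a maximal independent set, and hence have no common neighbour within the class. So the class induces $k-1$ disjoint copies of $K_m$.
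\end{proof}

We need two results of Haxell, Mittal and Zhao. In both, $H$ is a graph with $r$ independent classes that has no $(r-d)$-IT. The first is \cite[Theorem 3.6]{HMZ}, applied to the feasible pair used in the proof of \cite[Lemma 4.4]{HMZ}.

\begin{lemma}[\cite{HMZ}]\label{critical}
Suppose that $uv\in E(H)$ and that $H-uv$ has an $(r-d)$-IT. Then there are $t\le r$ classes and a set $I\supseteq\{u,v\}$ that dominates all their vertices, such that $H[I]$ has exactly $t-d-1$ edges and no isolated vertex.
\end{lemma}

\begin{lemma}[{\cite[Theorems 1.1 and 1.3]{HMZ}}]\label{parity}
Suppose that $H$ has maximum degree at most $a$ and classes of size $n$. Let $q=\lfloor r/(d+1)\rfloor$. Then
\[
n\le2a\max\Big\{1-\frac{4d+5}{4r},\,1-\frac1q\Big\}.
\]
If $r=q(d+1)$ and $q\ge3$ is odd, then $1-\frac1q$ can be replaced by $1-\frac q{q^2-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{extremal}]
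Let $n=c(1-\frac{d+1}r)>0$. For every $t\le r$ we have
\begin{equation}\label{tight}
tn\ge c(t-d-1),\quad\text{with equality only if }t=r.
\end{equation}
Take $S$ and $\psi$ as in the proof of Theorem~\ref{main}. Then \eqref{tight} forces $S=[r]$, and equality holds throughout \eqref{count}. So $p=r-d-1\ge1$, all classes have size $n$, $|V(G)|=cp$, and $\mathcal E(f_\tau)=c\|f_\tau\|^2$ for every $\tau$. The last equality also holds on each component of $G$ separately, because Lemma~\ref{energy} applies to each component.

Choose $\sigma=\{v_1,\dots,v_p\}$ with $\langle\psi,\sigma\rangle\ne0$. The function $f_{\sigma\setminus\{v_i\}}$ is nonzero at $v_i$ and zero at every other vertex of $\sigma$. By Lemma~\ref{equality}, the vertices $v_1,\dots,v_p$ lie in different components, each with at least $c$ vertices. Since $|V(G)|=cp$, there are no other components and each has exactly $c$ vertices. By the same lemma, $m=(\Delta+1)/k$ is an integer and every component is $J_k(a)$, where $a=c/2=(k-1)m$.

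Let $H$ be an edge-minimal spanning subgraph of $G$ with no $(r-d)$-IT. Its classes are independent, and every edge $xy$ of $H$ satisfies $|N_H(x)\cup N_H(y)|\le c$. Suppose that some edge $uv$ of $H$ lies inside a side of a component of $G$. Then $N_H(u)\cup N_H(v)$ is contained in the union of the opposite side and one clique, so
\[
|N_H(u)\cup N_H(v)|\le km<c .
\]
The set $I$ given by Lemma~\ref{critical} thus dominates fewer than $c(t-d-1)$ vertices. But it dominates $tn$ vertices, which contradicts \eqref{tight}.

Hence every edge of $H$ joins two opposite sides, and $H$ has maximum degree at most $a$. Its classes have size $n=2a(1-\frac{d+1}r)$. Let $q=\lfloor r/(d+1)\rfloor$. Since $\frac{4d+5}{4r}>\frac{d+1}r$, the first part of Lemma~\ref{parity} gives $1/q\le(d+1)/r$. So $q=r/(d+1)$, and $q\ge2$ because $d+1<r$. Finally, $\frac q{q^2-1}>\frac1q$, so the second part shows that $q$ is even.
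\end{proof}

\section{Concluding Remarks}\label{sec:rem}

Corollary~\ref{threshold} determines $t_k(\Delta)$ exactly when $k$ divides $\Delta+1$. For the other values of $\Delta$ our bounds differ by at most $2$, and we do not know the exact value in general.

We also leave open the value of $n_k(r,1,\Delta)$ for odd $r$. Theorem~\ref{extremal} shows that the bound $c(1-1/r)$ is not attained. For a lower bound, let $r=2h+1\ge3$,\[
a=\frac c2,\qquad \theta=\frac a{kh+1},\qquad n=2a-k\theta,
\]
and suppose that $k(kh+1)$ divides $\Delta+1$. The $k$-join with sides of sizes $a+\theta$ and $a-(k-1)\theta$ has maximum degree at most $\Delta$. Apply Proposition~\ref{force} to its larger side with $h$ classes, and to its smaller side with $h+1$ classes. The resulting graph has no IT, so
\[
n_k(r,1,\Delta)\ge n=c\Big(1-\frac1{r-1+2/k}\Big).
\]
As $k\to\infty$, the factor in brackets tends to the factor $1-\frac1{r-1}$ of Haxell and Szab\'o \cite{HS}. Is this lower bound sharp for all large odd $r$?

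Finally, one can forbid an induced $K_{s,t}$ with $2\le s\le t$ instead of an induced star. The analogue of Theorem~\ref{eigen} then fails, since regular bipartite graphs of large girth have $\lambda(G)=2\Delta$. Finding the threshold for these graphs would need more information about weighted IMCs than the largest eigenvalue provides.

\end{document}
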